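\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{Galois covers with two split fibers and class groups\\ of large $n$-rank for every $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
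J.~Gillibert and P.~Gillibert proved that every nontrivial finite subgroup $G$ of $\PGL_2(\Q)$ is the Galois group of infinitely many number fields whose class group has $n$-rank at least $\#G-1$, provided that $n$ is coprime to $6$. We remove the condition on $n$, and we raise the bound to $\frac32\#G-1$ when $G$ is dihedral and to $6$ when $G=\Z/6\Z$. Using elliptic curves, we also reach $n$-rank at least $\#G$, for every $n$, for ten groups which do not embed in $\PGL_2(\Q)$.
\end{abstract}


\section{Introduction}

Let $n>1$ be an integer. The $n$-rank of a finite abelian group $M$, written $\rank_n M$, is the largest $r$ for which $(\Z/n\Z)^r$ embeds in $M$. We write $\Cl(K)$ for the class group of a number field $K$, and we call $K$ a $G$-field if $K/\Q$ is Galois with group $G$.

The question behind this paper is the Galois form of a folklore conjecture.

\begin{conjecture}
\label{conj}
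Let $G\neq 1$ be a finite group which is a Galois group over $\Q$, and let $n>1$. Then $\rank_n\Cl(K)$ takes arbitrarily large values on $G$-fields.
\end{conjecture}

To our knowledge, no case with $n$ coprime to $\#G$ has been settled, not even $G=\Z/2\Z$ and $n=3$; see the surveys \cite{GL20,Ell26}. Let us recall the lower bounds which are known, for general $n$, to hold for infinitely many fields. Yamamoto \cite{Yam70} obtained $n$-rank $2$ for imaginary quadratic fields, and he and Weinberger \cite{Wei73} obtained $n$-rank $1$ for real ones. Nakano obtained $n$-rank $2$ for cyclic cubic fields \cite{Nak86}, and $n$-rank $r_2+1$ in each signature $(r_1,r_2)$ when the field is not required to be Galois \cite{Nak85}. Levin \cite{Lev07} did better when the degree is at least $n^2$. Finally, J.~Gillibert and P.~Gillibert \cite[Theorem~1.2]{GG20} obtained $n$-rank $\#G-1$ for $G$-fields, when $n$ is coprime to $6$ and $G$ is a finite subgroup of $\PGL_2(\Q)$.

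Write $D_r$ for the dihedral group of order $2r$, so that $D_1=\Z/2\Z$, $D_2=(\Z/2\Z)^2$ and $D_3=\mathfrak{S}_3$. Up to isomorphism, the finite subgroups of $\PGL_2(\Q)$ are the groups $\Z/r\Z$ and $D_r$ with $r\in\{1,2,3,4,6\}$ \cite[Prop.~1.1]{Bea10}. We strengthen the theorem of \cite{GG20} as follows.

\begin{theorem}
\label{thm:main}
Let $G\neq 1$ be a finite subgroup of $\PGL_2(\Q)$, and let $n>1$ be any integer.
\begin{enumerate}
\item[(1)] Infinitely many totally real $G$-fields $K$ satisfy $\rank_n\Cl(K)\geq \#G-1$.
\item[(2)] If $G$ is dihedral, then infinitely many totally complex $G$-fields $K$ satisfy
$$
\rank_n\Cl(K)\geq \tfrac32\,\#G-1.
$$
\item[(3)] If $G=\Z/6\Z$, then infinitely many totally complex $G$-fields $K$ satisfy $\rank_n\Cl(K)\geq 6$.
\end{enumerate}
\end{theorem}

Elliptic curves allow us to go beyond $\PGL_2(\Q)$. The groups $T$ below are the torsion groups of elliptic curves over $\Q$.

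\begin{theorem}
\label{thm:ell}
Let $T$ be $\Z/r\Z$ with $r\leq 10$ or $r=12$, or $\Z/2\Z\times\Z/2r\Z$ with $r\leq 4$. Let $G=T\rtimes\{\pm1\}$, and let $n>1$ be any integer. Then infinitely many totally complex $G$-fields $K$ satisfy
$$
\rank_n\Cl(K)\geq \#G-1+\#T[2].
$$
\end{theorem}

Table~\ref{table} lists the resulting bounds. For $\Z/2\Z$ and $\Z/3\Z$ we only recover the classical results, and for $\Z/4\Z$ only the range of $n$ is new. Conjecture~\ref{conj} remains open, and is out of reach of our method (Remark~\ref{rmk:limit}).

\begin{table}[ht]
\caption{Lower bounds for $\rank_n\Cl(K)$ satisfied by infinitely many $G$-fields. Those of Theorems~\ref{thm:main} and~\ref{thm:ell} hold for every $n$. For $D_4$, remarks in \cite{GG20} extend the earlier bound to some further values of $n$.}
\label{table}
\medskip
\centering
\begin{tabular}{|c|l|c|c|}
\hline
$G$ & earlier bound & Theorem~\ref{thm:main}, real & Theorem~\ref{thm:main}, complex\\
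\hline
$\Z/4\Z$ & $3$, for $n$ odd \cite{GG20} & $3$ & \\
$\Z/6\Z$ & $5$, for $n$ coprime to $6$ \cite{GG20} & $5$ & $6$\\
$D_2$ & $4$, for any $n$ \cite{Yam70} & $3$ & $5$\\
$D_3$ & $5$, for $n$ odd \cite{GG20} & $5$ & $8$\\
$D_4$ & $7$, for $n$ coprime to $6$ \cite{GG20} & $7$ & $11$\\
$D_6$ & $11$, for $n$ coprime to $6$ \cite{GG20} & $11$ & $17$\\
\hline
\end{tabular}

\medskip
{\small\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|cccccccccc|}
\hline
$G$ & $D_5$ & $D_7$ & $D_8$ & $D_9$ & $D_{10}$ & $D_{12}$ & $(\Z/2\Z)^3$ & $D_4\times D_1$ & $D_6\times D_1$ & $D_8\times D_1$\\
\hline
Theorem~\ref{thm:ell} & $10$ & $14$ & $17$ & $18$ & $21$ & $25$ & $11$ & $19$ & $27$ & $35$\\
\hline
\end{tabular}}
\end{table}

We specialize torsion divisor classes by means of Hilbert's irreducibility theorem, following \cite{Lev07,GL12,BG18}. The idea of building the curve from two orbits of $G$ comes from \cite{GG20}. There the orbits are fixed, and for dihedral groups of order at least $6$ one of them has only $\#G/2$ points. We take two free orbits, and we let them depend on $n$ so that the local conditions can be met at every prime. For dihedral groups these conditions are checked on a ramified fiber, a variant of an idea of Mestre \cite{Mes92} which is developed in \cite{BG18}.

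\begin{example}
The fields in Theorem~\ref{thm:main}~(3) are generated by $\sqrt{(y^m-1)(y^m-9)}$ and a root of
$$
(x+1)(2x-1)(x-2)+y^m x(x-1),
$$
for a fixed multiple $m$ of $n$ and suitable $y\in\Q$ with $1<y^m<9$.
\end{example}


\section{Galois covers of $\PP^1$ with two split fibers}

Curves are smooth, projective and geometrically irreducible over $\Q$. By a \emph{split $G$-cover} we mean a curve $X$ with a faithful action of $G$ over $\Q$, together with a function $t$ such that $\Q(X)^G=\Q(t)$, whose zeroes and poles are simple and rational.

Let $m>1$. We say that $g_1,\dots,g_s\in\Q(X)^\times$ form an \emph{$m$-system} if we are given divisors $\Delta_1,\dots,\Delta_s$ of degree zero, supported on the zeroes and poles of $t$, such that $\divisor(g_i)\equiv\Delta_i\pmod m$ and such that $\Delta_1,\dots,\Delta_s,\divisor(t)$ are linearly independent. The \emph{index} of the system is the index of the lattice spanned by these $s+1$ divisors in its saturation inside the group of divisors. For $\nu\in\Z^s$ we put $g^\nu=\prod g_i^{\nu_i}$.

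The next lemma is a version of \cite[Lemma~2.6]{GG20} for an arbitrary curve $X$.

\begin{lemma}
\label{lem:Picard}
Let $g_1,\dots,g_s$ be an $m$-system of index $e$ on a split $G$-cover $(X,t)$. Then the equation $y^m=t$ defines a curve $C$ above $X$, and:
\begin{enumerate}
\item[(1)] $y:C\to\PP^1$ is a Galois cover with group $G$;
\item[(2)] on $C$ we have $\divisor(g_i)=mH_i$ for some divisors $H_i$;
\item[(3)] if $g^\nu$ is an $m$-th power in $\overline{\Q}(C)$, then $e\nu\equiv0\pmod m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The zeroes and poles of $t$ are simple, so $C\to X$ has geometric degree $m$ and is totally ramified above them. This gives (2), and shows that $y$ has degree $\#G$. Since $G$ acts on $C$ fixing $y$, we get (1).

In the situation of (3), Kummer theory gives $g^\nu=t^{\nu_0}h^m$ with $\nu_0\in\Z$ and $h\in\overline{\Q}(X)$. Hence $\sum\nu_i\Delta_i-\nu_0\divisor(t)=mH$ for some divisor $H$. Now $eH$ is an integral combination of the $\Delta_i$ and $\divisor(t)$, and comparing coefficients shows that $m$ divides each $e\nu_i$.
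\end{proof}

\subsection{Covers of genus zero}
\label{sec:genus0}

Let $r\in\{1,2,3,4,6\}$. Put $\theta=\sqrt{-1}$ if $r\mid 4$ and $\theta=\sqrt{-3}$ otherwise, so that $k=\Q(\theta)$ contains the group $\mu_r$ of $r$-th roots of unity. On $X=\PP^1$, with coordinate $x$, let
$$
z=\frac{x+\theta}{x-\theta}.
$$
The conjugation of $k(x)/\Q(x)$ sends $z$ to $1/z$. In the coordinate $z$, the rational points are the elements of $k$ of norm $1$, and the real points form the circle $|z|=1$. The maps $z\mapsto\zeta z$ ($\zeta\in\mu_r$) and $z\mapsto1/z$ are defined over $\Q$, and give actions of $\Z/r\Z$ and of $D_r$.

\begin{lemma}
\label{lem:genus0}
Let $G$ be $\Z/r\Z$ or $D_r$. Let $(\PP^1,t)$ be a split $G$-cover for this action, with a zero and a pole of $t$ at $z=a$ and $z=b$, in either order. For $d\in\{a,b\}$ consider the functions
\begin{equation}
\label{eq:functions}
\left(\frac{z-\zeta d}{z-d}\right)^r\quad(1\neq\zeta\in\mu_r)
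\qquad\text{and, if $G=D_r$,}\qquad
\left(\frac{dz-\zeta}{z-d}\right)^r\quad(\zeta\in\mu_r).
\end{equation}
For every $m$, these $2\#G-2$ functions form an $m$-system whose index depends only on the action.
\end{lemma}

\begin{proof}
Conjugation inverts $z$, $d$ and $\zeta$, and so multiplies each of the two fractions by $\zeta^{-1}$. Their $r$-th powers therefore lie in $\Q(x)$. We take for the $\Delta_i$ their divisors $r((\sigma d)-(d))$, where $1\neq\sigma\in G$. These are independent and have degree zero on each of the two orbits, whereas $\divisor(t)$ does not. The coefficients of all these divisors are independent of $a$, $b$ and $m$.
\end{proof}

\subsection{Multiples of a point on an elliptic curve}

In genus one, we shall need to control the primes at which the two split fibers meet. Part (2) of the following lemma is a form of Ward's symmetry for elliptic divisibility sequences \cite{War48}.

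\begin{lemma}
\label{lem:Ward}
Let $E'$ be an elliptic curve $\eta^2=F(x)=x^3+Ax+B$ with $A,B\in\Z$, and let $R'\in E'(\Q)$ have infinite order. For $j\geq1$ write $x(jR')=a_j/b_j$ in lowest terms with $b_j>0$, and put $L_j=b_jx-a_j$. Assume that every prime factor of $2(4A^3+27B^2)$ divides $b_1$. Then:
\begin{enumerate}
\item[(1)] $a_j\equiv a_1^{j^2}\pmod{b_1}$;
\item[(2)] if $p\nmid 2(4A^3+27B^2)$ and $L_{3m}\equiv\kappa L_m\pmod p$, then $\kappa$ is an $m$-th power in $\F_p^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a_0=1$, $b_0=0$ and $L_0=-1$. Given $L=bx-a$, let $(u,v,w)=(bb_1,\,ab_1+a_1b,\,aa_1)$ and
$$
Q(L)=(v^2-4uw)x^2-\big(2v(Au+w)+4Bu^2\big)x+(w-Au)^2-4Buv.
$$
This is homogeneous of degree $2$ in $L$. We claim that
\begin{equation}
\label{eq:rec}
L_{j+1}L_{j-1}=Q(L_j)\qquad(j\geq1).
\end{equation}
The two sides are proportional by the addition formula \cite[proof of Theorem~VIII.6.2]{Sil09}. Their leading coefficients are both positive if $j>1$, and both negative if $j=1$. The left side is primitive, so it suffices to show that $Q(L_j)$ is nonzero modulo each prime $p$.

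If $p\mid b_1$, then $jR'$ lies in the kernel of reduction, so $p\nmid a_j$ and the constant term is nonzero modulo $p$. Let $p\nmid b_1$, and suppose that $v^2-4uw=(a_jb_1-a_1b_j)^2$ vanishes modulo $p$. Then $x(jR')$ and $x(R')$ reduce to the same $\xi\in\F_p$. The other two coefficients are unit multiples of $F(\xi)$ and $F'(\xi)^2-8\xi F(\xi)$, which cannot both vanish. This proves \eqref{eq:rec}.

The constant terms in \eqref{eq:rec} give $a_{j+1}a_{j-1}\equiv a_j^2a_1^2\pmod{b_1}$, and (1) follows by induction.

In (2) we have $3mR'\equiv\pm mR'$, hence $4mR'\equiv O$ modulo $p$. So for $0\leq i\leq m$ there is $\kappa_i\in\F_p^\times$ with $L_{2m+i}\equiv\kappa_iL_{2m-i}$. Comparing \eqref{eq:rec} for $j=2m+i$ and $j=2m-i$ gives $\kappa_{i+1}\kappa_{i-1}=\kappa_i^2$ for $0<i<m$. Since $\kappa_0=1$, we obtain $\kappa=\kappa_m=\kappa_1^m$.
\end{proof}


\section{Arithmetic specialization}

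For a number field $K$, let $\Sel^m(K)\subset K^\times/(K^\times)^m$ be the group of classes whose valuation at every finite place is divisible by $m$. Taking the $m$-th root of a principal ideal gives the exact sequence
\begin{equation}
\label{eq:Sel}
1\longrightarrow\OO_K^\times/(\OO_K^\times)^m\longrightarrow\Sel^m(K)\longrightarrow\Cl(K)[m]\longrightarrow0.
\end{equation}

We use Hilbert's irreducibility theorem in the following form \cite[Theorem~3.1]{BG18}. Let $y:C\to\PP^1$ be a map of degree $d$ on a curve, let $\Omega\subset\Q$ be a thin set, and let $y_0\in\Q$. Then the points $P$ such that $y(P)$ lies in $\Q\setminus\Omega$, and within a given distance of $y_0$ at each of finitely many given places, generate infinitely many fields of degree $d$.

Let $v_p$ be the valuation of $\overline{\Q}_p$ with $v_p(p)=1$. Given $G$, we fix an integer $\omega\geq 2$ which kills the roots of unity of all number fields of degree $\#G$. The theorem below adapts \cite[Theorem~2.4]{GL12}. Its hypothesis can be checked one prime at a time, and the loss due to the index is absorbed by working with a multiple of $n$.

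\begin{theorem}
\label{thm:spec}
Let $g_1,\dots,g_s$ be an $m$-system of index $e$ on a split $G$-cover $(X,t)$, where $m=ne\omega$. Assume the following condition.
\begin{enumerate}
\item[\textup{(SC)}] For every prime $p$ there is $t_p\in(\Q_p^\times)^m$ such that, at every $P\in X(\overline{\Q}_p)$ with $t(P)=t_p$, each $g_i$ is finite and nonzero, and $v_p(g_i(P))\in m\Z$.
\end{enumerate}
Let $I$ be a nonempty open interval of positive real numbers. Then there are infinitely many $G$-fields $K=\Q(P)$, with $P\in X(\overline{\Q})$ and $t(P)\in I\cap\Q$, such that
$$
\rank_n\Cl(K)\geq s-\rank_\Z\OO_K^\times.
$$
\end{theorem}

\begin{proof}
Let $C$ and $H_i$ be as in Lemma~\ref{lem:Picard}. Outside a finite set $\Sigma$ of primes, $C$ has a smooth projective model on which the divisor of $g_i$ is $m$ times the closure of $H_i$. Let $P\in C(K)$ lie outside the $H_i$. Pulling back these divisors along the section defined by $P$ shows that the valuation of $g_i(P)$ is divisible by $m$ at all finite places not above $\Sigma$.

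For $p\in\Sigma$, write $t_p=y_p^m$. The polynomial $\prod_{\sigma\in G}(Z-g_i\circ\sigma)$ has coefficients in $\Q(t)$. They are regular at $t_p$, and the constant one does not vanish there. So the Newton polygon of this polynomial is constant near $t_p$. It follows that $v_p(g_i(P))\in m\Z$ whenever $y(P)$ lies in some open neighborhood $U_p\subset\Q_p$ of $y_p$.

Let $\nu\in\{0,\dots,m-1\}^s$ with $e\nu\not\equiv0\pmod m$. By Lemma~\ref{lem:Picard}, $Z^m-g^\nu$ has no root in $\Q(C)$, so each of its irreducible factors defines an extension of $\Q(y)$ of degree greater than $\#G$. Outside a thin set of rational values of $y$, these finitely many extensions keep their degrees under specialization, and so does $\Q(C)$. For such a value $y(P)$, the field $K=\Q(P)$ is a $G$-field and $g^\nu(P)$ is not an $m$-th power in $K$.

By weak approximation, there is $y_0\in\Q$ which lies in $U_p$ for all $p\in\Sigma$ and satisfies $y_0^m\in I$. Hilbert's theorem now yields infinitely many $G$-fields $K=\Q(P)$, with $y(P)\in\Q$ and $t(P)\in I$, for which $\nu\mapsto g^\nu(P)$ defines a homomorphism
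$$
\phi:(\Z/m\Z)^s\longrightarrow\Sel^m(K)
$$
whose kernel is killed by $e$. As $y(P)$ is rational, the image of $P$ in $X$ also generates $K$.

Let $\rho$ be the rank of $\OO_K^\times$, and let $N$ be the kernel of the composite map $(\Z/m\Z)^s\to\Cl(K)$. By \eqref{eq:Sel} and the choice of $\omega$, the group $\phi(\omega N)$ is generated by $\rho$ elements. So is $e\omega N$, which is a quotient of it because $e$ kills $\ker\phi$. In a suitable basis we have $N=\bigoplus d_i\Z/m\Z$ with $d_1\mid\dots\mid d_s\mid m$. Then $e\omega N$ is a direct sum of cyclic groups of orders $n/\gcd(n,d_i)$. These orders form a divisibility chain, so at most $\rho$ of them exceed $1$. Thus $n$ divides at least $s-\rho$ of the $d_i$. Since $\bigoplus\Z/d_i\Z$ embeds in $\Cl(K)$, the theorem follows.
\end{proof}

\subsection{Strategy of proof of Theorems~\ref{thm:main} and~\ref{thm:ell}}

For each group $G$ and each $m>1$, we shall give:
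\begin{enumerate}
\item a split $G$-cover with an $m$-system, whose length $s$ and index $e$ do not depend on $m$;
\item for each prime $p$, a value $t_p$ as in (SC);
\item an interval $I$ above which the points of $X$ are all real, or all non-real.
\end{enumerate}
Since $e$ does not depend on $m$, we may then take $m=ne\omega$ and apply Theorem~\ref{thm:spec}. The unit rank is $\#G-1$ in the real case and $\frac12\#G-1$ in the complex case.

\begin{remark}
\label{rmk:limit}
The divisors of degree zero supported on the two fibers form a lattice of rank $2\#G-1$, so $s\leq2\#G-2$. Theorem~\ref{thm:spec} can therefore never give more than $\#G-1+r_2$, where $r_2$ is the number of complex places of $K$. Parts (1) and (2) of Theorem~\ref{thm:main} attain this limit.
\end{remark}


\section{Case-by-case proof of Theorems~\ref{thm:main} and~\ref{thm:ell}}

In \S\ref{sec:dihedral} and \S\ref{sec:cyclic} we keep the notation of \S\ref{sec:genus0}, and we fix an embedding $k\to\overline{\Q}_p$ for each $p$.

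\subsection{$D_1$, $D_2$, $D_3$, $D_4$ and $D_6$}
\label{sec:dihedral}

The invariant field of $D_r$ is generated by $u=z^r+z^{-r}\in\Q(x)$. Choose $c\in k$ of norm $1$ which is not a root of unity, and put
$$
a=c^m,\qquad b=c^{2m},\qquad t=\frac{u-u(a)}{u-u(b)}.
$$
The orbits of $a$ and $b$ are free and distinct, so $(\PP^1,t)$ is a split cover. We use the system \eqref{eq:functions}.

\subsubsection*{Local conditions}

Take $t_p=1$ for all $p$. The corresponding fiber is $u=\infty$, that is, $z\in\{0,\infty\}$. At these two points the functions \eqref{eq:functions} take the values $1$, $a^{\pm r}$ and $b^{\pm r}$, which are powers of $c^m$. If $p$ splits in $k$, then $c\in\Q_p$. Otherwise $v_p(c)=v_p(\bar c)=-v_p(c)$, so $v_p(c)=0$. In both cases $v_p(c)\in\Z$, and (SC) holds.

\subsubsection*{Signature}

Both $u(a)$ and $u(b)$ lie in $(-2,2)$. If $\max(u(a),u(b))<u<2$, then $t>0$ and $|z|=1$, so the fiber is real. If $u>2$, then $t>0$ and $|z|\neq1$, so the fiber has no real point.

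\subsubsection*{Statement of the result}

Here $s=2\#G-2$. We obtain $n$-rank at least $\#G-1$ for totally real fields, and at least $\frac32\#G-1$ for totally complex ones. This proves Theorem~\ref{thm:main} for dihedral groups, including $\Z/2\Z$.


\subsection{$\Z/4\Z$ and $\Z/6\Z$: real fields}
\label{sec:cyclic}

Let $r\in\{4,6\}$. Choose a prime $\ell\equiv1\pmod{36m^2}$, and put
$$
U=\frac{\ell^m+1}{2},\qquad V=\frac{\ell^m-1}{2|\theta|^2},\qquad\gamma=U+V\theta,\qquad\delta=\gamma^{r/2}=\alpha+\beta\theta .
$$
We have $6m^2\mid V$ and $U=1+|\theta|^2V$, so $\gamma$ and $\bar\gamma$ are coprime to each other and to $6$. Moreover
$$
(\alpha,\beta)=(\ell^m,\,2UV)\ \text{ if $r=4$},\qquad(\alpha,\beta)=\big(\ell^mU,\,3V(U^2-V^2)\big)\ \text{ if $r=6$}.
$$
Let $p$ be a prime factor of $\alpha$. Then $p\nmid6m$, and $-1$ is an $m$-th power modulo $p$: indeed either $p=\ell\equiv1\pmod{2m}$, or $\ell^m\equiv-1\pmod p$.

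Put $a=1$ and $b=\gamma/\bar\gamma$, which is not a root of unity. Let $w=z^r$ and
$$
t=\frac{\bar\delta}{\delta}\cdot\frac{w-b^r}{w-1}=\frac{\bar\delta^2w-\delta^2}{\delta\bar\delta(w-1)}.
$$
This function is fixed by conjugation, and defines a split $\Z/r\Z$-cover. We use the system \eqref{eq:functions} again. Note that
\begin{equation}
\label{eq:tpm}
t-1=\frac{-2\beta\theta\,(\bar\delta w+\delta)}{\delta\bar\delta(w-1)},\qquad
t+1=\frac{2\alpha\,(\bar\delta w-\delta)}{\delta\bar\delta(w-1)}.
\end{equation}

\subsubsection*{Local conditions}

It suffices to find $t_p\in(\Q_p^\times)^m$ such that, at each point of its fiber, $v_p(z-\zeta)$ and $v_p(z-\zeta b)$ do not depend on $\zeta\in\mu_r$. This holds in particular if $b$, $w$, $w-1$ and $w-b^r$ are units.

\emph{Case $p\nmid6\alpha$.} Take $t_p=1$. Then $w=-\delta/\bar\delta$, $w-1=-2\alpha/\bar\delta$ and $w-b^r=-2\alpha\delta/\bar\delta^2$. If $p\nmid\gamma\bar\gamma$, these are units, and so is $b$. If $p\mid\gamma\bar\gamma$, then $v_p(b)\neq0$ and $v_p(z)=v_p(b)/2$. Hence $v_p(z-\zeta)=\min(v_p(z),0)$ and $v_p(z-\zeta b)=\min(v_p(z),v_p(b))$.

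In the two remaining cases we take for $t_p\in\Q$ the value of $t$ at $w=\zeta_r$, a primitive $r$-th root of unity in $k$.

\emph{Case $p\mid\alpha$.} Here $\delta\equiv-\bar\delta\pmod p$, so both are units, being coprime. Thus $b$ is a unit and $w-b^r\equiv w-1$ is a unit. By \eqref{eq:tpm} we have $t_p\equiv-1\pmod p$, so $t_p$ is an $m$-th power by Hensel's lemma.

\emph{Case $p\mid6$.} Each $z/\zeta$ is a root of unity of exact order $r^2$. Hence $v_p(z-\zeta)$ is independent of $\zeta$ and less than $1$. Since $b\equiv1\pmod p$, it is equal to $v_p(z-\zeta b)$. By \eqref{eq:tpm} we have $v_p(t_p-1)\geq v_p(V)>2v_p(m)$, so $t_p$ is again an $m$-th power.

\subsubsection*{Signature}

If $t$ is real, then $|w|=1$ and so $|z|=1$. Any interval $I$ gives totally real fields.

\subsubsection*{Statement of the result}

We obtain $n$-rank at least $(2r-2)-(r-1)=r-1$, which is Theorem~\ref{thm:main}~(1) for these two groups.


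\subsection{$\Z/3\Z$, and $\Z/6\Z$: complex fields}

We combine Nakano's cubic family \cite{Nak86}, as presented in \cite{GG20}, with Yamamoto's quadratic family, as presented in \cite{GL12}. The parameters are chosen so that the compositum carries two further functions.

The map $\sigma:x\mapsto1/(1-x)$ has order $3$, and permutes each of the sets $\{\infty,0,1\}$ and $\{-1,1/2,2\}$ cyclically. Its invariant field is generated by
$$
t=-\frac{(x+1)(2x-1)(x-2)}{x(x-1)}.
$$
Let $X$ be the double cover of the $x$-line defined by
$$
q^2=\frac{t-1}{t-9}=\frac{x^3-x^2-2x+1}{x^3+3x^2-6x+1},
$$
and let $\iota$ be its involution $q\mapsto-q$. We have $q=\pm1$ above $t=\infty$ and $q=\pm1/3$ above $t=0$. So $(X,t)$ is a split cover with group $\langle\sigma\rangle\times\langle\iota\rangle=\Z/6\Z$.

Put $q_1=q(x+1)/(x-1)$ and $h=(1+q_1)/(1-q_1)$. The identity
$$
(x-1)^2(x^3+3x^2-6x+1)-(x+1)^2(x^3-x^2-2x+1)=-4x(2x-1)(x-2)
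$$
shows that $q_1^2=1$ exactly above $x=0,1/2,2,\infty$. The points above these four values form the support of $\divisor(h)$. Hence the divisors of the eight functions
\begin{equation}
\label{eq:eight}
x,\quad x-1,\quad\frac{x+1}{x-2},\quad\frac{2x-1}{x-2},\qquad
\frac{1+q}{1-q},\quad\frac{1+3q}{1-3q},\quad h,\quad h\circ\sigma
\end{equation}
are supported on the zeroes and poles of $t$.

Let us check independence, working with rational coefficients. The first four divisors and $\divisor(t)$ are independent and fixed by $\iota$, while $\iota$ changes the sign of the last four. The fifth and sixth are fixed by $\sigma$, and have disjoint nonempty supports. The divisor of $h$ is not fixed by $\sigma$, since its support is not. Modulo $\sigma$-invariant divisors we have $\sigma^2+\sigma+1=0$, so $\sigma$ has no rational eigenvalue there, and the classes of $\divisor(h)$ and $\divisor(h\circ\sigma)$ are independent. Thus \eqref{eq:eight} is an $m$-system for every $m$. Likewise, its first four terms form an $m$-system on the split $\Z/3\Z$-cover $(\PP^1,t)$.

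\subsubsection*{Local conditions}

Take $t_p=1$ for all $p$. On this fiber $q=0$ and $x^3-x^2-2x+1=0$. The last four functions take the value $1$. The algebraic integers $x$, $x-1$, $x+1$, $x-2$ and $2x-1$ all have norm $\pm1$, so the first four functions take unit values. Hence (SC) holds for both covers.

\subsubsection*{Signature}

Cyclic cubic fields are totally real. For the sextic cover take $I=(1,9)$, above which $q^2<0$.

\subsubsection*{Statement of the result}

The unit rank is $2$ in both cases. We obtain $n$-rank at least $2$ for $\Z/3\Z$, and at least $6$ for $\Z/6\Z$. This completes the proof of Theorem~\ref{thm:main}.


\subsection{$T\rtimes\{\pm1\}$}

For each $T$ in Theorem~\ref{thm:ell} there is an elliptic curve $E/\Q$ of positive rank with $T\subset E(\Q)$; see \cite{AM93,Kul03}. Let $\psi:E\to E'=E/T$ be the quotient map. Choose an equation $\eta^2=F(x)=x^3+Ax+B$ for $E'$ with $A,B\in\Z$, and regard $x$ and $\eta$ as functions on $E$. The group $G$ acts on $E$ by $P\mapsto\pm P+\tau$, and $\Q(E)^G=\Q(x)$.

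Let $S$ be the set of primes which divide $2(4A^3+27B^2)$ or are at most $4m$. Let $R\in E(\Q)$ be a point of infinite order. Replacing $R$ by a multiple, we can make it as close as we wish to $O$ in $E(\Q_p)$ for all $p\in S$, and we shall impose finitely many conditions of this kind. In particular Lemma~\ref{lem:Ward} applies to $R'=\psi(R)$. Put
$$
t=L_m(x)/L_{3m}(x).
$$
The zeroes of $t$ are the points $\pm mR+\tau$ and its poles are the points $\pm3mR+\tau$, for $\tau\in T$. So $(E,t)$ is a split $G$-cover.

\subsubsection*{Choice of the functions}

For $j\in\{-m,3m,-3m\}$ there is $f_j\in\Q(E)^\times$ with
$$
\divisor(f_j)=(jR)-(mR)-(j-m)\big((R)-(O)\big).
$$
We normalize it as follows. Fix affine Weierstrass coordinates $(x_E,y_E)$ on $E$. As $R$ tends to $O$, the chord or tangent through $iR$ and $i'R$ tends to the line at infinity, for fixed integers $i,i'$. It is then given by a function $1+\lambda x_E+\lambda'y_E$ with $\lambda,\lambda'\to0$. By the chord and tangent law, we may take for $f_j$ a product of such functions and their inverses, with indices $i,i'$ independent of $R$. Then for $p\in S$ and any fixed $P\neq O$ in $E(\overline{\Q}_p)$, the value $f_j(P)$ is a unit once $R$ is close enough to $O$. Finally we multiply $f_j$ by a rational number which is a unit at all $p\in S$, in such a way that its divisor has no vertical component on the smooth projective model of $E$ outside $S$.

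Next, let $\chi$ be one of the $\#T[2]-1$ characters of $T$ of order $2$. The isogeny $E/\ker\chi\to E'$ has degree $2$ and a rational kernel, so its function field is $\Q(E')(\sqrt{x-c})$ for a rational root $c$ of $F$. Distinct characters give distinct roots. Let $c',c''$ be the other two roots, and put
$$
q=\frac{\eta}{\sqrt{x-c}},\qquad\varphi_\chi=\frac{2x+c+2q}{2x+c-2q}\in\Q(E).
$$
From $q^2=(x-c')(x-c'')$ and $c=-c'-c''$ we get
\begin{equation}
\label{eq:phi}
\varphi_\chi+\varphi_\chi^{-1}=2+\frac{16(x-c')(x-c'')}{(c'-c'')^2}.
\end{equation}
Translation by $\tau$ sends $\varphi_\chi$ to $\varphi_\chi^{\chi(\tau)}$. Together with \eqref{eq:phi}, this gives $\divisor(\varphi_\chi)=\pm4\sum_\tau\chi(\tau)(\tau)$.

Our system consists of the functions
$$
P\mapsto f_j(P-\tau)\quad\text{for $(j,\tau)\neq(-m,O)$},\qquad P\mapsto\varphi_\chi(P-mR).
$$
Modulo $m$, their divisors are $\Delta_{j,\tau}=(jR+\tau)-(mR+\tau)$ and $\Delta_\chi=\pm4\sum_\tau\chi(\tau)(mR+\tau)$. The $3\#T$ divisors $\Delta_{j,\tau}$ are independent, and
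$$
\divisor(t)=\sum_{\tau\in T}(\Delta_{-m,\tau}-\Delta_{3m,\tau}-\Delta_{-3m,\tau}).
$$
So they stay independent when $\Delta_{-m,O}$ is replaced by $\divisor(t)$. The linear map $(iR+\tau)\mapsto(\tau)$ kills all of them, and sends the $\Delta_\chi$ to independent divisors. We thus have an $m$-system of length $s=3\#T+\#T[2]-2$, whose index depends only on $T$.

\subsubsection*{Local conditions}

For each $p$ we take $t_p=t(x_p)$ for a suitable value $x_p\in\Q_p$ of $x$.

\emph{Case $p\in S$.} We choose $x_p$, independently of $R$, so that the right side of \eqref{eq:phi} is integral for every $\chi$. If there is no $\chi$, take $x_p=0$. If there is one, take $x_p=-c/2$, which gives the value $-2$. If there are three, number the roots $c_1,c_2,c_3\in\Q$ so that $|c_1-c_2|_p$ is minimal, and take $x_p=c_1$. This works because $|c_1-c_2|_p$ and $|c_1-c_3|_p$ are both at most $|c_2-c_3|_p$.

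The fiber above $x_p$ is a finite set which is independent of $R$ and disjoint from $T$, and each $\varphi_\chi$ takes unit values on it. So, for $R$ close enough to $O$, all $f_j(P-\tau)$ and $\varphi_\chi(P-mR)$ are units on this fiber. As $R$ tends to $O$, the integers $b_1$, $b_m$ and $b_{3m}$ tend to $0$ in $\Z_p$, and Lemma~\ref{lem:Ward}~(1) shows that $a_1^{8m^2}t(x_p)$ tends to $1$. Hence $t_p$ is an $m$-th power for $R$ close enough to $O$. We now fix $R$.

\emph{Case $p\notin S$.} We claim that there is $\xi\in\F_p$, distinct from the reductions of $x(R')$, $x(mR')$ and $x(3mR')$, such that $t(\xi)\in(\F_p^\times)^m$. If $L_m$ and $L_{3m}$ are proportional modulo $p$, then by Lemma~\ref{lem:Ward}~(2) any $\xi$ avoiding these three values will do. Otherwise $t$ permutes $\PP^1(\F_p)$. The preimage of $(\F_p^\times)^m$ then has at least $(p-1)/m\geq4$ elements and avoids $x(mR')$ and $x(3mR')$, so it is enough to discard $\infty$ and $x(R')$.

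Let $x_p\in\Z_p$ lift $\xi$. Then $t_p$ is an $m$-th power by Hensel's lemma. If $P$ lies above $x_p$, then $\psi(P)$ is not congruent to any of $O$, $R'$, $\pm mR'$, $\pm3mR'$. So the reduction of $P-\tau$ avoids the divisor of $f_j$, and $f_j(P-\tau)$ is a unit. Also $x(P-mR)$ is integral and $c'-c''$ is a unit, so $\varphi_\chi(P-mR)$ is a unit by \eqref{eq:phi}. This proves (SC).

\subsubsection*{Signature}

As $x\to-\infty$, the function $t$ tends to $b_m/b_{3m}>0$, while $\eta^2=F(x)<0$. This gives an interval $I$ above which $E$ has no real point.

\subsubsection*{Statement of the result}

The fields are totally complex of degree $2\#T$, so their unit rank is $\#T-1$. We obtain
$$
\rank_n\Cl(K)\geq(3\#T+\#T[2]-2)-(\#T-1)=\#G-1+\#T[2],
$$
which proves Theorem~\ref{thm:ell}.


\end{document}
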